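\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PG}{\mathrm{PG}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}

\def\pr{\noindent{\bf Proof. }}
\def\eop{\hspace*{\fill}$\Box$}

\title{A short proof of the isomorphism between the veronesean-spin and Weyl embeddings of an orthogonal dual polar space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Delta_n$ be the dual polar space of type $B_n$ over a field $\F$, where $n\geq 2$. Squaring the spin embedding of $\Delta_n$ gives a veronesean embedding $\varepsilon^{\mathrm{vs}}_n$. A second veronesean embedding $\tilde{\varepsilon}_n$ lives in the Weyl module $V(2\lambda_n)$. A theorem of Cardinali and Pasini states that these two embeddings are isomorphic. We give a short elementary proof which treats all fields at once. It consists in exhibiting $\binom{2n+1}{n}$ pure spinors with linearly independent squares.
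\end{abstract}

\section{Introduction}

\subsection{Embeddings of point-line geometries}

Let $\Gamma$ be a point-line geometry and $V$ a vector space over a field $\F$. Consider an injection $\varepsilon$ of the points of $\Gamma$ into those of $\PG(V)$ whose image spans $V$. If $\varepsilon$ carries lines onto lines, it is a {\em projective embedding}. If it carries each line onto a non-singular conic whose plane contains no further point of the image, it is a {\em veronesean embedding}. Two embeddings $\varepsilon_1$ and $\varepsilon_2$, in $V_1$ and $V_2$, are {\em isomorphic} if $\varepsilon_2=f\circ\varepsilon_1$ for a semi-linear bijection $f:V_1\rightarrow V_2$. We then write $\varepsilon_1\cong\varepsilon_2$.

If $s=\sum_i x_iu_i$ for a basis $\{u_i\}$ of $V$, then
\[s\otimes s=\sum_i x_i^2\,u_i\otimes u_i+\sum_{i<j}x_ix_j\,(u_i\otimes u_j+u_j\otimes u_i).\]
So, in every characteristic, the {\em quadric veronesean map} $(x_i)_i\mapsto(x_ix_j)_{i\leq j}$ is the map $s\mapsto s\otimes s$ written in coordinates. We shall use it in the latter form.

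\subsection{The dual polar space $\Delta_n$ and its embeddings}\label{setting}

Fix a non-singular quadratic form of Witt index $n\geq 2$ on $\F^{2n+1}$. The {\em dual polar space} $\Delta_n$ has the totally singular $n$-subspaces as points and the totally singular $(n-1)$-subspaces as lines. The universal Chevalley group $G=\mathrm{Spin}(2n+1,\F)$ permutes the points of $\Delta_n$ transitively.

We recall how the Weyl modules of $G$ are constructed (Humphreys \cite[\S\S26, 27]{Hum}, Steinberg \cite[\S\S2, 3]{St}). Let $X_\alpha$ be the root vectors of a Chevalley basis of $\mathfrak{L}=\mathfrak{o}(2n+1,\C)$, and let $\mathfrak{U}_\Z$ be the subring of the enveloping algebra generated by the elements $X_\alpha^{(k)}:=X_\alpha^k/k!$. For a dominant weight $\lambda$, let $V_\C(\lambda)$ be the irreducible $\mathfrak{L}$-module with highest weight $\lambda$ and $v_\lambda$ a highest weight vector. In any finite-dimensional $\mathfrak{L}$-module, a copy of $V_\C(\lambda)$ is generated by each {\em maximal vector} of weight $\lambda$, that is, each non-zero vector of that weight killed by $X_\alpha$ for all positive roots $\alpha$ \cite[6.3, 20.2, 20.3]{Hum}. The lattice $V_\Z(\lambda):=\mathfrak{U}_\Z v_\lambda$ is the $\Z$-span of a basis of $V_\C(\lambda)$ formed by weight vectors. The {\em Weyl module} is
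\[V(\lambda):=\F\otimes_\Z V_\Z(\lambda),\]
and the generators $x_\alpha(t)$ of $G$, for $t\in\F$, act on it as $\sum_k t^kX_\alpha^{(k)}$. Its dimension is that of $V_\C(\lambda)$. We use the same symbol for a vector of $V_\Z(\lambda)$ and its image in $V(\lambda)$.

Let $\lambda_n$ be the fundamental weight attached to the short simple root. Then $S:=V(\lambda_n)$ is the {\em spin module}. Put $u:=v_{\lambda_n}$ and $v:=v_{2\lambda_n}$, and let $p$ be the point of $\Delta_n$ fixed by the standard Borel subgroup. The {\em spin embedding}, the {\em veronesean-spin embedding} and the {\em veronesean Weyl embedding} of $\Delta_n$ are given, for $g\in G$, by
\[\varepsilon^{\mathrm{spin}}_n(gp)=\langle gu\rangle,\qquad
\varepsilon^{\mathrm{vs}}_n(gp)=\langle gu\otimes gu\rangle,\qquad
\tilde{\varepsilon}_n(gp)=\langle gv\rangle\]
(see \cite[Subsection 1.2]{CP}). The non-zero multiples of the vectors $gu$ are the {\em pure spinors}. The codomain of $\varepsilon^{\mathrm{vs}}_n$ is therefore
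\[W^{\mathrm{vs}}_n:=\langle s\otimes s\mid s\mbox{ a pure spinor}\rangle\subseteq S\otimes S.\]

\subsection{The result and earlier work}

The following is Theorem 1 of Cardinali and Pasini \cite{CP}. We prove it in Section~\ref{proof}.

\begin{theorem}\label{main}
Let $n\geq 2$ and let $\F$ be any field. There is an isomorphism of $G$-modules $V(2\lambda_n)\rightarrow W^{\mathrm{vs}}_n$ sending $v$ to $u\otimes u$. In particular, $\tilde{\varepsilon}_n\cong\varepsilon^{\mathrm{vs}}_n$.
\end{theorem}
A homomorphism $f:V(2\lambda_n)\rightarrow S\otimes S$ with $f(v)=u\otimes u$ is obtained at once by tensoring an inclusion of lattices with $\F$. The content of the theorem is that $f$ remains injective, and that the squares of the pure spinors span its image however small $\F$ is.

The argument of \cite{CP} begins with an analogous theorem for $\mathrm{SL}(m,\F)$. It then compares the tori and weights of $G$ with those of $\mathrm{SL}(2^n,\F)$, settles the complex case and finally changes the field. In that last step the $G$-orbit of $v$ is taken to span $V(2\lambda_n)$, and $V(2\lambda_n)$ is taken to remain a subspace of the relevant Weyl module of $\mathrm{SL}(2^n,\F)$. Here both facts are consequences of the proof.

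The injectivity of $f$ can also be deduced, by duality, from the projective normality of the spinor variety in arbitrary characteristic. This follows from Seshadri's standard monomial theory for minuscule weights \cite{Se}, which extends work of Hodge \cite{Ho}, or from Frobenius splitting (Ramanan and Ramanathan \cite{RR}). On that route one must still deal with the span of the $\F$-rational points. Recently Rush \cite{Ru} has constructed explicit weight bases of $V_\C(2\lambda)$ for minuscule weights $\lambda$ of simply laced type. They are indexed by pairs of comparable weights of $V_\C(\lambda)$, and are built by decomposing the difference of the two weights into mutually orthogonal roots. They are $\Z$-bases of $V_\C(2\lambda)\cap\mathrm{Sym}^2V_\Z(\lambda)$, a lattice which differs from $V_\Z(2\lambda)$ at the prime $2$.

None of these results is used below. We attach a pure spinor to each pair of comparable weights of $S$, check that the squares of these spinors are independent, and count the pairs. There are at least $\dim V(2\lambda_n)$ of them, which gives injectivity and spanning together.

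The choice of comparable pairs comes from standard monomial theory, where they index the standard monomials of degree two \cite{Ho,Se}. Testing such monomials on Richardson varieties is also a known idea (see Brion and Lakshmibai \cite{BL}). In that language our spinors are rational points in intersections of opposite Bruhat cells, as studied by Deodhar \cite{De}. Our contribution is the observation that one such point for each pair, produced by a direct induction, is all that Theorem~\ref{main} requires. No straightening relation, algebraic geometry or dimension formula is needed.

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Preliminaries}

Let $e_1,\dots,e_n$ be the standard orthonormal basis of $\mathbb{R}^n$. The simple roots of type $B_n$ are $\alpha_k=e_k-e_{k+1}$ for $k<n$ and $\alpha_n=e_n$. We have $\lambda_n=(\frac12,\dots,\frac12)$, and the weights of the spin module are the elements of $\Lambda:=\{\pm\frac12\}^n$, each with multiplicity one. Choose a basis $\{u_a\}_{a\in\Lambda}$ of $V_\Z(\lambda_n)$ with $u_a$ of weight $a$. For $s\in S$ we write $s=\sum_a s(a)u_a$, and we call $\{a\mid s(a)\neq 0\}$ the {\em support} of $s$.

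We need three standard properties of $S$, which we list with their reasons.

\begin{itemize}
\item[(S1)] {\em Every $u_a$ is a pure spinor.} Indeed, the Weyl group contains all sign changes, so it is transitive on $\Lambda$. Its representatives in $G$ permute the weight spaces accordingly \cite[Lemma 19]{St}.

\item[(S2)] {\em The element $x_\alpha(1)$ acts on $S$ as $1+X_\alpha$.} Indeed, $X_\alpha$ adds $\alpha$ to weights and no two elements of $\Lambda$ differ by $k\alpha$ with $k\geq 2$.

\item[(S3)] {\em If $b\in\Lambda$ and $\alpha$ is a simple root with $(b,\alpha)>0$, then $b-\alpha\in\Lambda$ and $X_\alpha u_{b-\alpha}=\pm u_b$.} Indeed, the coordinates show that $b-\alpha\in\Lambda$, $b+\alpha\notin\Lambda$ and $2(b,\alpha)/(\alpha,\alpha)=1$. Hence $X_\alpha X_{-\alpha}u_b=[X_\alpha,X_{-\alpha}]u_b=u_b$ in $V_\Z(\lambda_n)$. So the integers $i,j$ defined by $X_{-\alpha}u_b=iu_{b-\alpha}$ and $X_\alpha u_{b-\alpha}=ju_b$ satisfy $ij=1$.
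\end{itemize}
For $a,b\in\Lambda$ we have
\begin{equation}\label{mk}
b-a=\sum_{k=1}^n m_k\alpha_k,\qquad\mbox{where}\quad m_k=\sum_{i=1}^k(b_i-a_i)\in\Z.
\end{equation}
As usual, $a\preceq b$ means that $m_k\geq 0$ for all $k$. In this case the set $[a,b]:=\{c\in\Lambda\mid a\preceq c\preceq b\}$ is called an {\em interval}. An interval determines its two ends.

\subsection{Pure spinors with independent squares}

\begin{lemma}\label{spinors}
For every interval $[a,b]$ there is a pure spinor $s_{a,b}$ whose support lies in $[a,b]$ and contains both $a$ and $b$.
\end{lemma}
\pr We use induction on $\sum_k m_k$, with $m_k$ as in (\ref{mk}). If $a=b$ we take $u_a$, by (S1). Let $a\neq b$. As $a$ and $b$ have the same length,
\[\sum_k m_k(b,\alpha_k)=(b,b-a)=\tfrac12\,|b-a|^2>0.\]
So some $\alpha=\alpha_k$ has $m_k>0$ and $(b,\alpha)>0$. Then $b-\alpha\in\Lambda$ by (S3), and $a\preceq b-\alpha$. Let $s:=s_{a,b-\alpha}$ be given by induction and put
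\[s_{a,b}:=s+X_\alpha s.\]
This is a pure spinor by (S2). The support of $s$ lies in $[a,b-\alpha]$, while every $c$ in the support of $X_\alpha s$ satisfies $a+\alpha\preceq c\preceq b$. Hence the support of $s_{a,b}$ lies in $[a,b]$ and $s_{a,b}(a)=s(a)\neq 0$. Finally, $s_{a,b}(b)=\pm s(b-\alpha)\neq 0$ by (S3). \eop

\begin{lemma}\label{independent}
The squares $s_{a,b}\otimes s_{a,b}$, one for each interval $[a,b]$, are linearly independent.
\end{lemma}
\pr Suppose that they satisfy a non-trivial linear relation. Among the intervals occurring in it with non-zero coefficient, let $[a,b]$ be maximal under inclusion. The coordinate of $s_{c,d}\otimes s_{c,d}$ at $u_a\otimes u_b$ is $s_{c,d}(a)\,s_{c,d}(b)$. It vanishes unless $[a,b]\subseteq[c,d]$, and it is non-zero when $[c,d]=[a,b]$. So exactly one term of the relation has a non-zero coordinate at $u_a\otimes u_b$, a contradiction. \eop

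\begin{lemma}\label{count}
There are exactly $\binom{2n+1}{n}$ intervals.
\end{lemma}
\pr We apply the reflection principle (see Feller \cite[Chapter III]{Fe}). To $(a,b)\in\Lambda\times\Lambda$ assign the walk on $\Z$ which starts at $0$ and takes the steps
\[2b_1,\ -2a_1,\ 2b_2,\ -2a_2,\ \dots,\ 2b_n,\ -2a_n.\]
Every walk from $0$ with $2n$ steps $\pm1$ arises exactly once. By (\ref{mk}), the position after $2k$ steps is $2m_k$. Thus $a\preceq b$ if and only if the walk never visits $-2$.

All such walks end at a position $\geq 0$. The other walks ending at a position $\geq 0$ correspond bijectively to the walks ending at a position $\leq-4$: change the sign of every step after the first visit to $-2$. By symmetry, these are as many as the walks ending at a position $\geq 4$. Subtracting, we see that the number of intervals is the number of walks ending at $0$ or $2$, namely $\binom{2n}{n}+\binom{2n}{n-1}=\binom{2n+1}{n}$. \eop

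\subsection{End of the proof}

Put $N:=\binom{2n+1}{n}$. The three lemmas give $\dim W^{\mathrm{vs}}_n\geq N$.

On the other hand, let $w_1,\dots,w_n$ be non-zero vectors of weights $e_1,\dots,e_n$ in the natural $\mathfrak{L}$-module $\C^{2n+1}$. Their span is stable under the positive root vectors, which act nilpotently on it. So $w_1\wedge\dots\wedge w_n$ is a maximal vector of weight $2\lambda_n$ in $\bigwedge^n\C^{2n+1}$. Hence $\dim V(2\lambda_n)=\dim V_\C(2\lambda_n)\leq N$.

The vector $u\otimes u$ of $V_\C(\lambda_n)\otimes V_\C(\lambda_n)$ is also maximal of weight $2\lambda_n$. Thus there is a homomorphism of $\mathfrak{L}$-modules $V_\C(2\lambda_n)\rightarrow V_\C(\lambda_n)\otimes V_\C(\lambda_n)$ sending $v$ to $u\otimes u$. By the Leibniz rule
\begin{equation}\label{leibniz}
X_\alpha^{(k)}(y\otimes z)=\sum_{i+j=k}X_\alpha^{(i)}y\otimes X_\alpha^{(j)}z,
\end{equation}
it maps $V_\Z(2\lambda_n)=\mathfrak{U}_\Z v$ into $V_\Z(\lambda_n)\otimes_\Z V_\Z(\lambda_n)$. Tensoring with $\F$ we get a linear map
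\[f:V(2\lambda_n)\rightarrow S\otimes S\]
which commutes with every $X_\alpha^{(k)}$. By (\ref{leibniz}), $\sum_k t^kX_\alpha^{(k)}$ acts on $S\otimes S$ as $x_\alpha(t)\otimes x_\alpha(t)$. So $f$ is a homomorphism of $G$-modules, and
\begin{equation}\label{orbit}
f(gv)=gu\otimes gu\qquad\mbox{for all } g\in G.
\end{equation}
In particular $W^{\mathrm{vs}}_n\subseteq\mathrm{Im}(f)$, whence
\[N\leq\dim W^{\mathrm{vs}}_n\leq\dim\mathrm{Im}(f)\leq\dim V(2\lambda_n)\leq N.\]
Equality holds throughout, so $f$ is an isomorphism from $V(2\lambda_n)$ onto $W^{\mathrm{vs}}_n$. By (\ref{orbit}), the vectors $gv$ span $V(2\lambda_n)$ and $f\circ\tilde{\varepsilon}_n=\varepsilon^{\mathrm{vs}}_n$. This completes the proof of Theorem~\ref{main}. \eop

\bigskip

\noindent
{\bf Remark.} The proof also yields $N$ explicit points of $\Delta_n$ whose images form a basis of either embedding. For instance, when $n=2$ the four weights form a chain. Numbering the vectors $u_a$ along it, the ten spinors of Lemma~\ref{spinors} are $u_i\pm u_{i+1}\pm\dots\pm u_j$ for $1\leq i\leq j\leq 4$.

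\end{document}
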